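\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem*{subclaim*}{Subclaim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BFAs}{\mathsf{BFA}_{\sigma}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\BAAFA}{\mathsf{BAAFA}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\eL}{\mathbf{L}}
\newcommand{\Ve}{\mathbf{V}}
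\newcommand{\Hh}{\mathbf{H}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title[Definable MAD families from $\sigma$-closed and ccc forcing]{Definable MAD families from $\sigma$-closed and ccc forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bounded forcing axiom for $\sigma$-closed\,$*$\,ccc posets yields a $\mathbf{\Pi}^1_2$ MAD family unless $\omega_1$ is remarkable in $\eL$. This answers a question of Fischer, Schrittesser and Weinert, who assumed $\BPFA$. The main step is that, if some real has no sharp, this axiom implies $2^{\aleph_0}=\aleph_2$ and gives a well-ordering of the reals with $\Sigma_1$-definable initial segments. In set-generic extensions of $\eL$ which satisfy the axiom, we determine exactly when a $\mathbf{\Pi}^1_2$ MAD family exists.
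\end{abstract}

\maketitle

\section{Introduction}

\paragraph{A}
By a \emph{MAD family} we mean an infinite family of infinite, pairwise almost disjoint subsets of $\omega$ which is maximal with this property. Mathias \cite{mathias} proved that none is analytic, and Miller \cite{miller} found a co-analytic one in $\eL$. Under $\MA$ no MAD family is $\aleph_1$-Suslin, so none is $\mathbf{\Sigma}^1_2$ (T\"ornquist \cite{tornquist18}). Thus $\mathbf{\Pi}^1_2$ is the lowest complexity that forcing axioms allow.

Fischer, Schrittesser and Weinert \cite{fsw} showed that this complexity is attained if the Bounded Proper Forcing Axiom $\BPFA$ holds and $\omega_1$ is not remarkable in $\eL$. They asked whether $\BAAFA$, the bounded forcing axiom for Axiom~A posets, is enough. We show that it is, and that a smaller class of posets will do.

\medskip

Write $\BFAs$ for the bounded forcing axiom for posets $\mathbb P*\dot{\mathbb Q}$, where $\mathbb P$ is $\sigma$-closed and $\dot{\mathbb Q}$ is forced to be ccc. We use it in Bagaria's form \cite{bagaria}: a $\Sigma_1$ statement with parameters in $\Hh(\omega_2)$ is true if such a poset forces it. We have
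\[
\BPFA\;\Rightarrow\;\BAAFA\;\Rightarrow\;\BFAs\;\Rightarrow\;\MA .
\]
The first implication does not reverse \cite{weinert,afms}. This remains so when $\omega_1=\omega_1^{\eL}$, as the models of \cite{afms} can be built by proper forcing over $\eL$.

\begin{theorem}\label{t.main}
Assume $\BFAs$. If $\omega_1$ is not remarkable in $\eL$, there is a $\mathbf{\Pi}^1_2$ MAD family. More precisely:
\begin{enumerate}[(a)]
\item If $\omega_1$ is not remarkable in $\eL[y]$ for some real $y$, then $\omega_1=\omega_1^{\eL[r]}$ for some real $r$.
\item For every real $r$ with $\omega_1=\omega_1^{\eL[r]}$ there is a $\Pi^1_2(r)$ MAD family.
\end{enumerate}
\end{theorem}

In particular, the family is lightface $\Pi^1_2$ if $\omega_1=\omega_1^{\eL}$. Neither factor of $\sigma$-closed\,$*$\,ccc can be omitted. Horowitz and Shelah \cite{horowitz-shelah} construct a ccc extension, of $\eL$ if one wishes, with no projective MAD family. Their poset is an $\aleph_2$-directed union of complete subposets forcing $\MA$, so $\MA$ holds in their model. So does the bounded forcing axiom for $\sigma$-closed posets, which is provable in $\ZFC$.

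\medskip

The use of $\BPFA$ in \cite{fsw} goes through a definable well-ordering of the reals. Most of our work consists in obtaining one from $\BFAs$.

\begin{theorem}\label{t.wo}
Assume $\BFAs$ and that some real has no sharp. Then $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, and there is a well-ordering $\prec$ of $\pow(\omega)$ of type $\omega_2$ such that the relation $I=\{y:y\prec x\}$ is $\Sigma_1$-definable from a parameter in $\Hh(\omega_2)$. If $\omega_1=\omega_1^{\eL[r]}$, the parameters $r$ and $\omega_1$ suffice.
\end{theorem}

One would like the hypothesis in Theorem~\ref{t.main}(b) to be necessary as well. We have not been able to prove this outright. We prove it under an assumption which holds, for example, in every set-generic extension of $\eL$.

\begin{theorem}\label{t.converse}
Assume $\BFAs$. Suppose $Z$ is a set of at most $\aleph_1$ reals, and every real lies in a set-generic extension of $\eL[z]$ for some $z\in Z$. Then the following are equivalent:
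\begin{enumerate}[(i)]
\item $\omega_1=\omega_1^{\eL[r]}$ for some real $r$.
\item There is a $\mathbf{\Pi}^1_2$ MAD family.
\item There is a $\mathbf{\Sigma}^1_3$ MAD family.
\end{enumerate}
\end{theorem}

\paragraph{B}
Moore \cite{moore} derived $2^{\aleph_0}=\aleph_2$ from $\BPFA$, and Caicedo and Veli\v{c}kovi\'c \cite{caicedo-velickovic} obtained the well-ordering used in \cite{fsw}. Both arguments rest on set mapping reflection. This destroys club guessing, which Axiom~A posets preserve, so it is not available to us. The earlier proof of $2^{\aleph_0}=\aleph_2$ by Todor\v{c}evi\'c and Veli\v{c}kovi\'c (see \cite{velickovic}) uses only $\sigma$-closed\,$*$\,ccc posets, but it needs the unbounded axiom.

Our coding compares two rates of growth along a club. One comes from a fixed coherent sequence on $\omega_1$, the other from walks along a square sequence of $\eL[r]$. We show that either can be forced to dominate, and this records one bit.

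Several ingredients are borrowed. Recording a real by splitting a club into countably many homogeneous sets goes back to Todor\v{c}evi\'c and Veli\v{c}kovi\'c. The facts about walks are Todor\v{c}evi\'c's \cite{walks}. Our proof of the chain condition adapts the preassignment of colors of Abraham, Rubin and Shelah \cite{ars}. The passage from a coding to a well-ordering, by comparing models of equal height, follows \cite{caicedo-velickovic}.

Part (a) of Theorem~\ref{t.main} is due to Schindler \cite{schindler} under $\BPFA$, and the corresponding argument for $\sigma$-closed\,$*$\,ccc posets is due to Neeman and Norwood \cite{neeman-norwood}. We include a short proof. The reduction of $\Sigma_1$ to $\Sigma^1_3$ is due to Caicedo and Friedman \cite{caicedo-friedman}. The last step, from $\Sigma^1_3$ to $\Pi^1_2$, combines the iterated least witnesses of \cite{fsw} with T\"ornquist's construction \cite{tornquist13}. Fischer, Khomskii, Li and Millhouse \cite{fklm} recently showed that this construction works at every level at which \emph{functional projection} holds.

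Finally, the published version of \cite{fsw} shows that under $\BPFA$ there is no $\mathbf{\Sigma}^1_3$ MAD family if every real has a sharp. Theorem~\ref{t.converse} gives the same conclusion in a case without sharps.

\medskip

\paragraph{C}
Theorem~\ref{t.wo} is proved in \S\ref{s.wo}. In \S\ref{s.reshaping} we treat remarkability and the reduction to $\Sigma^1_3$. Theorems~\ref{t.main} and~\ref{t.converse} are proved in \S\ref{s.proofs}, and \S\ref{s.questions} lists what remains open. For standard facts we refer to \cite{jech,kunen}.

\section{A well-ordering with $\Sigma_1$-definable initial segments}\label{s.wo}

\begin{notation}\label{n.e}
Fix a sequence $e=\la e_\eta:\eta<\omega_1\ra$ of injections $e_\eta\colon\eta\to\omega$ such that $e_\eta$ and $e_{\eta'}\res\eta$ differ at only finitely many places whenever $\eta<\eta'$. Fix also an almost disjoint family $\mathcal F=\la f_\xi:\xi<\omega_1\ra$. Under $\MA$, every subset of $\omega_1$ is \emph{coded via $\mathcal F$} by a real $c$, that is, it has the form $\{\xi:c\cap f_\xi\text{ is infinite}\}$.

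If $\omega_1=\omega_1^{\eL[r]}$, we let $e$ be the $<_{\eL[r]}$-least such sequence, and we let $f_\xi$ be the set of (codes of) initial segments of the $\xi$-th real of $\eL[r]$. Then $e$ and $\mathcal F$ are $\Sigma_1$-definable from $r$ and $\omega_1$.
\end{notation}

\subsection{Distances}

\begin{definition}
A \emph{distance} on a limit ordinal $\theta$ assigns natural numbers $d(\alpha,\beta)$ to $\alpha\le\beta<\theta$ so that $d(\alpha,\alpha)=0$ and
\begin{equation}\label{e.dist}
|d(\alpha,\beta)-d(\alpha,\gamma)|\le d(\beta,\gamma)\qquad(\alpha\le\beta\le\gamma<\theta).
\end{equation}
We call $d$ \emph{bounded} if it is bounded on the pairs from some cofinal subset of $\theta$, and \emph{unbounded} otherwise. These two terms always refer to $\Ve$.
\end{definition}

\begin{fact}\label{f.bounded}
If $\cf\theta>\omega$ and $d$ is bounded, then every cofinal $X\subseteq\theta$ has a cofinal subset on whose pairs $d$ is bounded.
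\end{fact}
\begin{proof}
Let $d\le n$ on pairs from a cofinal set $Y$, and put $\alpha^*=\min(Y\setminus\alpha)$. Thin out $X$ so that $d(\alpha,\alpha^*)$ has a constant value $k$. For $\alpha<\beta$ in $X$, \eqref{e.dist} gives $d(\alpha,\beta)\le d(\alpha,\beta^*)+k\le n+2k$.
\end{proof}

\begin{lemma}\label{l.square}
Let $r$ be a real. To each $\theta=(\mu^+)^{\eL[r]}$, where $\mu$ is an uncountable cardinal of $\eL[r]$, one can assign, definably in $\eL[r]$, a distance $d_\theta$ on $\theta$. It is unbounded whenever $\theta$ is regular in $\Ve$.
\end{lemma}
\begin{proof}
Let $\la C_\beta:\beta<\theta\ra$ be the least $\square_\mu$-sequence of $\eL[r]$, with $C_{\beta+1}=\{\beta\}$. Define $\rho_2(\alpha,\alpha)=0$, and $\rho_2(\alpha,\beta)=\rho_2(\alpha,\min(C_\beta\setminus\alpha))+1$ for $\alpha<\beta$. Put
\[
d_\theta(\beta,\gamma)=\sup_{\alpha\le\beta}|\rho_2(\alpha,\beta)-\rho_2(\alpha,\gamma)|.
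\]

We check that this is finite. For limit $\delta$ and $\gamma\ge\delta$, the difference $\rho_2(\alpha,\gamma)-\rho_2(\alpha,\delta)$ is constant for all large $\alpha<\delta$, by induction on $\gamma$. Indeed, if $\delta$ is a limit point of $C_\gamma$, then $C_\gamma\cap\delta=C_\delta$ and the difference is $0$. If $\gamma>\delta$ and $\delta$ is not a limit point of $C_\gamma$, then $\min(C_\gamma\setminus\alpha)=\min(C_\gamma\setminus\delta)$ for all large $\alpha<\delta$, and the induction hypothesis applies. So $|\rho_2(\alpha,\beta)-\rho_2(\alpha,\gamma)|$ cannot tend to infinity along an increasing $\omega$-sequence of ordinals $\alpha\le\beta$.

Now \eqref{e.dist} is the triangle inequality, and $d_\theta\ge\rho_2$. Let $\tau_0=1$ and $\tau_{n+1}=\tau_n\cdot\mu+1$, so that $\tau_n<\theta$. The set $\{\alpha\le\beta:\rho_2(\alpha,\beta)\le n\}$ has order type at most $\tau_n$. This follows by induction on $n$, grouping the $\alpha<\beta$ according to $\min(C_\beta\setminus\alpha)$. Hence $d_\theta$ is not bounded on the pairs from any set of order type $\theta$.
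\end{proof}

Distances on ordinals of different cardinalities can be controlled independently. Products of ordinals are ordered coordinatewise, and $u<v$ means strict inequality in every coordinate.

\begin{lemma}\label{l.independence}
Let $F$ be finite and the disjoint union of $F_0$ and $F_1$. For $i\in F$ let $d_i$ be a distance on $\theta_i$, where $\cf\theta_i=|\theta_i|>\omega_1$. Suppose that
\begin{itemize}
\item $d_i$ is unbounded for $i\in F_1$, and
\item $d_j$ is bounded if $j\in F_0$ and $|\theta_j|=|\theta_i|$ for some $i\in F_1$.
\end{itemize}
Let $X\subseteq\prod_{i\in F}\theta_i$ be cofinal. Then for all sufficiently large $\beta\in\prod_{i\in F}\theta_i$ there is $l<\omega$ such that for every $m<\omega$ some $u<\beta$ in $X$ satisfies
\[
d_j(u_j,\beta_j)\le l\quad(j\in F_0),\qquad d_i(u_i,\beta_i)>m\quad(i\in F_1).
\]
\end{lemma}
\begin{proof}
By \eqref{e.dist} it is enough to find one $\beta$. We use induction on $|F|$, the case $F=\emptyset$ being trivial. Let $\kappa$ be the least of the cardinals $|\theta_i|$, let $G=\{i:|\theta_i|=\kappa\}$, and let $F'=F\setminus G$. The product over $G$ has size $\kappa$, and any $\kappa$ elements of the product over $F'$ have an upper bound.

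It follows that the section $X_u$ is cofinal in the product over $F'$ for cofinally many $u\in\prod_{i\in G}\theta_i$. To see this, choose for each other $u$ a bound above which $X_u$ has no element, and consider the elements of $X$ above all these bounds. Take an increasing cofinal chain $\la u^\alpha:\alpha<\kappa\ra$ of elements with cofinal sections. By the induction hypothesis, a single $\beta'\in\prod_{i\in F'}\theta_i$ works for all the $X_{u^\alpha}$. After thinning out the chain, so does a single $l$.

If $G\subseteq F_0$, let $\beta=(u^1,\beta')$ and use only the section over $u^0$.

Otherwise, by Fact~\ref{f.bounded}, we may thin out the chain so that $d_j$ is bounded on it for all $j\in G\cap F_0$. Write $D_i(\alpha,\gamma)=d_i(u^\alpha_i,u^\gamma_i)$. It suffices to find $\gamma<\kappa$ such that $\min_{i\in G\cap F_1}D_i(\alpha,\gamma)$ is unbounded as $\alpha$ ranges below $\gamma$, for then $\beta=(u^\gamma,\beta')$ works.

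Suppose there is no such $\gamma$. Then there are $m$ and a cofinal $S\subseteq\kappa$ such that this minimum is at most $m$ whenever $\alpha<\gamma\in S$. Take a uniform ultrafilter on $S$. Each $\alpha$ has some $i(\alpha)\in G\cap F_1$ with $D_{i(\alpha)}(\alpha,\gamma)\le m$ for almost all $\gamma$. On a cofinal set, $i(\alpha)$ has a constant value $i$. By \eqref{e.dist}, $D_i\le 2m$ on pairs from this set, although $d_i$ is unbounded.
\end{proof}

\subsection{Comparing a distance with $e$}

Let $d_i$, for $i$ in a finite set $F$, be distances on ordinals $\theta_i$ of uncountable cofinality. A \emph{point} (or \emph{$F$-point}) is an element $u$ of $\omega_1\times\prod_{i\in F}\theta_i$. Its first coordinate is written $u_*$. For points $u<v$ and $i\in F$ let
\[
\varphi_i(u,v)=\frac{d_i(u_i,v_i)}{d_i(u_i,v_i)+e_{v_*}(u_*)+1}\in[0,1].
\]
When there is only one distance we omit the index.

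\begin{fact}\label{f.coherence}
If the points $u^k$ $(k<\omega)$ have distinct first coordinates and lie below both $v$ and $w$, then $\varphi_i(u^k,v)-\varphi_i(u^k,w)\to0$.
\end{fact}
\begin{proof}
For almost all $k$ the numbers $e_{v_*}(u^k_*)$ and $e_{w_*}(u^k_*)$ have a common value $n_k$, and $n_k\to\infty$. By \eqref{e.dist}, $d_i(u^k_i,v_i)-d_i(u^k_i,w_i)$ is bounded. Finally, $t\mapsto t/(t+n+1)$ has Lipschitz constant $1/(n+1)$ on $[0,\infty)$.
\end{proof}

A \emph{target} is one of the four sets
\[
\{0\},\qquad\{1\},\qquad H_0=[0,\tfrac12],\qquad H_1=[\tfrac12,1].
\]

\begin{definition}
Let $\vec K=\la K_i:i\in F\ra$ be a sequence of targets. A set $X$ of points is \emph{$\vec K$-large} if there are $u^k\in X$ $(k<\omega)$ with distinct first coordinates, and a point $v$ above all of them, such that $\dist(\varphi_i(u^k,v),K_i)\to0$ for every $i\in F$.
\end{definition}

By Fact~\ref{f.coherence}, any other point above all the $u^k$ can then take the place of $v$.

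\begin{definition}
Let $d$ be a distance on $\theta$.
\begin{enumerate}
\item A \emph{track} is a strictly increasing, continuous, cofinal map $c\colon C\to\theta$, where $C\subseteq\omega_1$ is club.
\item Given a track $c$ and a target $K$, a set $Y\subseteq C$ is \emph{$K$-homogeneous} if
\[
\dist\big(\varphi((\xi,c(\xi)),(\eta,c(\eta))),K\big)<\tfrac15\quad\text{for all $\xi<\eta$ in $Y$.}
\]
It is \emph{$\sigma$-$K$-homogeneous} if it is a countable union of such sets.
\item A \emph{splitting} of $d$ consists of a track and a partition $C=S_0\cup S_1$ of its domain such that each $S_\varepsilon$ is $\sigma$-$H_\varepsilon$-homogeneous.
\item The distance $d$ \emph{has value} $\varepsilon\in\{0,1\}$ if the domain of some track is $\sigma$-$\{\varepsilon\}$-homogeneous.
\end{enumerate}
\end{definition}

Having a splitting and having value $\varepsilon$ are $\Sigma_1$ properties in the parameter $e$. Any splitting reveals the value, if there is one.

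\begin{lemma}\label{l.reading}
If $d$ has value $\varepsilon$, then in every splitting of $d$ the set $S_\varepsilon$ contains a club. In particular, $d$ has at most one value.
\end{lemma}
\begin{proof}
The two tracks involved agree on a club $E$. The sets $\{\varepsilon\}$ and $H_{1-\varepsilon}$ are $\frac12$ apart. So a $\{\varepsilon\}$-homogeneous set and an $H_{1-\varepsilon}$-homogeneous set share at most one element of $E$. Hence $S_{1-\varepsilon}\cap E$ is countable. For the last assertion, note that a witness to the value $1-\varepsilon$ gives a splitting with $S_\varepsilon=\emptyset$.
\end{proof}

\subsection{The forcing}

Let $d_i$, for $i\in I$, be distances on ordinals $\theta_i$ of uncountable cofinality. Let $\chi$ be a large regular cardinal. Let $\mathcal M$ be the set of countable $M\preccurlyeq\Hh(\chi)$ which contain $e$ and $\la\theta_i,d_i:i\in I\ra$. For $M\in\mathcal M$ and finite $F\subseteq I\cap M$, define the $F$-point
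\[
v_F(M)=\big(M\cap\omega_1,\ \la\sup(M\cap\theta_i):i\in F\ra\big).
\]
It lies above every $F$-point in $M$.

\begin{lemma}\label{l.forcing}
Suppose that targets $K_i(M)$ are given for $M\in\mathcal M$ and $i\in I\cap M$, and that the following holds for all $M\in\mathcal M$ and all finite nonempty $F\subseteq I\cap M$:
\begin{equation}\tag{$*$}\label{e.star}
\text{every set $X\in M$ of $F$-points with $v_F(M)\in X$ is $\la K_i(M):i\in F\ra$-large.}
\end{equation}
Then some $\sigma$-closed\,$*$\,ccc poset adds a sequence $\la M_\xi:\xi<\omega_1\ra$ in $\mathcal M$ such that for every $i\in I$:
\begin{itemize}
\item $\xi\mapsto\sup(M_\xi\cap\theta_i)$ is a track on $C_i=\{\xi:i\in M_\xi\text{ and }M_\xi\cap\omega_1=\xi\}$, and
\item $\{\xi\in C_i:K_i(M_\xi)=K\}$ is $\sigma$-$K$-homogeneous for each target $K$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathbb P$ consist of the continuous $\in$-chains $q=\la q(\xi):\xi\le\alpha\ra$ in $\mathcal M$, with $\alpha<\omega_1$, ordered by end-extension. It is $\sigma$-closed. The generic chain $\la M_\xi:\xi<\omega_1\ra$ has union $\Hh(\chi)^{\Ve}$, so the first requirement holds.

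In the extension, let $\mathbb Q_i$ consist of the finite partial functions $g\colon C_i\to\omega$ such that
\[
\dist\big(\varphi_i(v_{\{i\}}(M_\xi),v_{\{i\}}(M_\eta)),K_i(M_\xi)\big)<\tfrac15
\quad\text{whenever $\xi<\eta$ and $g(\xi)=g(\eta)$,}
\]
ordered by extension. Any $\xi$ can be added to the domain of a condition, using a new value. Thus the finite support product of the $\mathbb Q_i$ forces the second requirement. It remains to show that $\prod_{i\in F}\mathbb Q_i$ is ccc for each finite nonempty $F\subseteq I$. Fix $F$ and write $v$ for $v_F$.

\begin{claim}\label{c.pairs}
The following is forced by $\mathbb P$. Let $n\geq1$ and let $\mathcal A$ be an uncountable family of pairwise disjoint $n$-element subsets of $\{\xi:F\subseteq M_\xi\}$. Then there are $a,b\in\mathcal A$ with $\max a<\min b$ such that
\[
\dist\big(\varphi_i(v(M_\xi),v(M_\eta)),K_i(M_\xi)\big)<\tfrac15\qquad(\xi\in a,\ \eta\in b,\ i\in F).
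\]
\end{claim}

The claim suffices. Given uncountably many conditions, attach to each the union of the domains of its coordinates. We may assume that these finite sets have equal size and form a $\Delta$-system, and that all the conditions agree on the root. Apply the claim to the parts outside the root. The coordinatewise union of the two conditions it provides is a condition.

\begin{proof}[Proof of Claim~\ref{c.pairs}]
Suppose $p$ forces that $\dot{\mathcal A}$ is a counterexample. Extending $p$ and shrinking $\dot{\mathcal A}$, we may assume that $p$ decides $n$ and that its last model includes $F$. We may also fix sequences of targets $\vec K^0,\dots,\vec K^{n-1}$ such that $p$ forces $\la K_i(M_\xi):i\in F\ra=\vec K^k$ whenever $\xi$ is the $k$-th element of a member of $\dot{\mathcal A}$.

Let $N$ be a countable elementary submodel of a much larger $\Hh(\Lambda)$ containing all the objects named so far. Put $w=v(N\cap\Hh(\chi))$.

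\begin{subclaim*}
For each $q\le p$ in $N$ there are $q'\le q$ in $N$ and $a\subseteq\dom q'\setminus\dom q$ such that $q'\Vdash a\in\dot{\mathcal A}$ and
\[
\dist\big(\varphi_i(v(q'(\xi)),w),K_i(q'(\xi))\big)<\tfrac1{10}\qquad(\xi\in a,\ i\in F).
\]
\end{subclaim*}

To prove this, let $B_n$ be the set of all sequences $\la v(q'(\xi)):\xi\in a\ra$, listed in increasing order, where $q'\le q$, $a\subseteq\dom q'\setminus\dom q$ and $q'\Vdash a\in\dot{\mathcal A}$. Going downward, for $k<n$ let $B_k$ be the set of sequences $s$ of $k$ points such that
\[
\{u:s\conc u\in B_{k+1}\}\text{ is $\vec K^k$-large.}
\]
These sets belong to $N\cap\Hh(\chi)$.

We first show that $\emptyset\in B_0$. Extend $q$ to a condition $q^*$ whose last model contains $B_0,\dots,B_n$. Choose $q'\le q^*$ and $a\subseteq\dom q'\setminus\dom q^*$ with $q'\Vdash a\in\dot{\mathcal A}$. Let $M^0\in\dots\in M^{n-1}$ be the models $q'(\xi)$ for $\xi\in a$. Then $s=\la v(M^k):k<n\ra$ is in $B_n$. Suppose $s\res(k+1)\in B_{k+1}$. The set $\{u:(s\res k)\conc u\in B_{k+1}\}$ belongs to $M^k$ and contains $v(M^k)$. By \eqref{e.star} it is $\vec K^k$-large, so $s\res k\in B_k$. After $n$ steps we reach $\emptyset\in B_0$.

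Now we go upward inside $N$. Let $t\in B_k\cap N$, where $k<n$. The largeness of $\{u:t\conc u\in B_{k+1}\}$ is witnessed by a sequence in $N$. Its terms are in $N$, hence below $w$. By Fact~\ref{f.coherence}, one of them, say $u$, has $\dist(\varphi_i(u,w),K^k_i)<\frac1{10}$ for all $i\in F$. Continue with $t\conc u$. Starting from $\emptyset$, this produces an element of $B_n\cap N$. By elementarity it comes from some $q',a\in N$, and these prove the subclaim.

Applying the subclaim repeatedly, we obtain $p=q_0\ge q_1\ge\cdots$ in $N$ and sets $a_m\subseteq\dom q_{m+1}\setminus\dom q_m$. Take a lower bound of the $q_m$. Extend it to a condition $q'$ forcing $b\in\dot{\mathcal A}$, where $b\subseteq\dom q'$ lies above all the $a_m$. The points $v(q'(\xi))$, for $\xi\in\bigcup_m a_m$, have distinct first coordinates. They lie below $w$, and below $v(q'(\eta))$ for each $\eta\in b$. By Fact~\ref{f.coherence}, all but finitely many of these $\xi$ satisfy
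\[
\big|\varphi_i(v(q'(\xi)),w)-\varphi_i(v(q'(\xi)),v(q'(\eta)))\big|<\tfrac1{10}\qquad(\eta\in b,\ i\in F).
\]
So for large $m$, $q'$ forces that $a_m$ and $b$ are as in the claim. This contradicts the choice of $p$.
\end{proof}

This completes the proof of Lemma~\ref{l.forcing}.
\end{proof}

We use the lemma twice. In the first application the targets are dictated by the distance. In the second we choose them.

\begin{lemma}\label{l.splitting}
Under $\BFAs$, every distance on an ordinal $\theta<\omega_2$ of cofinality $\omega_1$ has a splitting.
\end{lemma}
\begin{proof}
Let $I$ be a singleton. For each $M\in\mathcal M$, one of the targets $H_0$ and $H_1$ satisfies \eqref{e.star}. Otherwise there are $X_0,X_1\in M$, both containing $v_I(M)$, such that $X_\varepsilon$ is not $H_\varepsilon$-large. By elementarity, uncountably many first coordinates occur in $X_0\cap X_1$. Choose points $u^k\in X_0\cap X_1$ with distinct first coordinates, and a point $v$ above them. Infinitely many of the $\varphi(u^k,v)$ lie in the same $H_\varepsilon$, so $X_\varepsilon$ is $H_\varepsilon$-large after all.

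Thus Lemma~\ref{l.forcing} forces the existence of a splitting, and $\BFAs$ yields one in $\Ve$.
\end{proof}

\begin{lemma}\label{l.values}
Assume $\BFAs$. Let $r$ be a real and $\nu<\omega_2$. Let $\la d_i:i<\nu\ra\in\eL[r]$ be a sequence of distances on ordinals $\theta_i$ with $\cf\theta_i=|\theta_i|>\omega_1$. Let $B\subseteq\nu$ be such that
\begin{itemize}
\item $d_i$ is unbounded for $i\in B$, and
\item $d_j$ is bounded if $j\notin B$ and $|\theta_j|=|\theta_i|$ for some $i\in B$.
\end{itemize}
Then there is a sequence $\la\bar d_i:i<\nu\ra\in\eL[r]\cap\Hh(\omega_2)$ of distances such that $\bar d_i$ has value $1$ for $i\in B$ and value $0$ for $i\notin B$.
\end{lemma}
\begin{proof}
Let $K_i(M)$ be $\{1\}$ for $i\in B$ and $\{0\}$ otherwise. We verify \eqref{e.star}.

Let $X\in M$ contain $v_F(M)$. By elementarity, $X$ is cofinal in $\omega_1\times\prod_{i\in F}\theta_i$. Any $\aleph_1$ elements of $\prod_{i\in F}\theta_i$ have an upper bound, so the section $X_\xi$ is cofinal for uncountably many $\xi<\omega_1$. Apply Lemma~\ref{l.independence} to these sections, with $F_1=F\cap B$. A single $\beta$ works for all of them, and a single $l$ works for infinitely many, say for $X_{\xi_k}$ $(k<\omega)$.

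Let $\eta<\omega_1$ be above all $\xi_k$, and let $n_k=e_\eta(\xi_k)$. Then $n_k\to\infty$. Choose $u^k<\beta$ in $X_{\xi_k}$ with
\[
d_j(u^k_j,\beta_j)\le l\quad(j\in F\setminus B),\qquad d_i(u^k_i,\beta_i)>k(n_k+1)\quad(i\in F\cap B).
\]
Then $\varphi_i((\xi_k,u^k),(\eta,\beta))$ tends to $1$ for $i\in F\cap B$ and to $0$ for $i\in F\setminus B$. This proves \eqref{e.star}.

By Lemma~\ref{l.forcing}, a $\sigma$-closed\,$*$\,ccc poset gives the $d_i$ themselves the required values. The existence in $\eL[r]$ of a sequence of distances with these values is $\Sigma_1$ in $r$, $e$, $\nu$ and $B$. Now apply $\BFAs$.
\end{proof}

\subsection{Codes for reals}

For the rest of this section, assume $\BFAs$ and fix a real $r$ such that $r^\sharp$ does not exist. Jensen's covering lemma then says that each set $X$ of ordinals is included in some $Y\in\eL[r]$ with $|Y|\le|X|+\aleph_1$. Consequently $(\mu^+)^{\eL[r]}=\mu^+$ for every singular cardinal $\mu$, and $\cf\theta=|\theta|$ for every $\theta\ge\omega_2$ which is regular in $\eL[r]$.

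Covering need not provide a constructible $\omega$-sequence of ordinals of distinct cardinalities. We therefore write a real along a longer sequence, in blocks.

\begin{definition}
For $x\in2^\omega$ define $w_x\in3^\omega$ by $w_x(0)=0$ and $w_x(n+1)\equiv w_x(n)+1+x(n)\pmod 3$.
\begin{enumerate}
\item Pairwise disjoint sets of ordinals $B_0,B_1,B_2$ \emph{spell} $x$ if their union can be divided into nonempty sets $J_n\subseteq B_{w_x(n)}$ $(n<\omega)$, each lying entirely below the next.
\item A \emph{code for $x$} is an array $s=\la d_{j,i}:j<3,\ i<\nu\ra\in\eL[r]$ of distances for which there are $B_0,B_1,B_2\subseteq\nu$ spelling $x$, such that $d_{j,i}$ has value $1$ if $i\in B_j$ and value $0$ if $i\notin B_j$.
\end{enumerate}
\end{definition}

Consecutive terms of $w_x$ differ. So the $J_n$, and hence $x$, can be recovered from $B_0,B_1,B_2$ by an absolute recursion. If a set $a$ meets every $J_n$, then the sets $B_j\cap a$ also spell $x$. The relation ``$s$ is a code for $x$'' is $\Sigma_1$ in $r$ and $e$. By Lemma~\ref{l.reading}, an array is a code for at most one real.

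\begin{lemma}\label{l.codes}
Every real has a code in $\Hh(\omega_2)$.
\end{lemma}
\begin{proof}
Let $\lambda_n=\aleph_{\omega\cdot(n+1)+1}$. Each $\lambda_n$ is a successor cardinal in $\eL[r]$. By covering, there is a set in $\eL[r]$ of size at most $\aleph_1$ which contains all the $\lambda_n$. We may take it to consist of successor cardinals of $\eL[r]$ in the interval $[\lambda_0,\sup_n\lambda_n)$. Enumerate it increasingly as $\la\theta_i:i<\nu\ra$, and let $d_i=d_{\theta_i}$ be given by Lemma~\ref{l.square}. Then $\nu<\omega_2$, $\la d_i:i<\nu\ra\in\eL[r]$, and $\cf\theta_i=|\theta_i|>\omega_1$. Put
\[
J_n=\{i<\nu:\lambda_n\le\theta_i<\lambda_{n+1}\text{ and $d_i$ is unbounded}\}.
\]
This set is nonempty, because $d_{\lambda_n}$ is unbounded. Ordinals of equal cardinality lie in the same interval $[\lambda_n,\lambda_{n+1})$. Hence any union of some of the $J_n$ satisfies the hypothesis on $B$ in Lemma~\ref{l.values}.

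Given $x$, apply that lemma separately to the three sets $B_j=\bigcup\{J_n:w_x(n)=j\}$. The three resulting sequences form a code for $x$.
\end{proof}

\subsection{Adequate models}

Below, $\ZFC^-$ includes Collection and the well-ordering principle, and $o(M)$ is the ordinal height of $M$.

\begin{definition}
A transitive model $M\in\Hh(\omega_2)$ of $\ZFC^-$ is \emph{adequate} if $r,e,\mathcal F\in M$ and $M$ satisfies the following:
\begin{enumerate}[({A}1)]
\item Every set has size at most $\omega_1$, and every subset of $\omega_1$ is coded via $\mathcal F$ by a real.
\item Every distance on an ordinal of cofinality $\omega_1$ has a splitting.
\item Every real has a code.
\end{enumerate}
\end{definition}

Such an $M$ computes $\omega_1$ correctly, since $e\in M$. Adequacy is $\Delta_1$ in $r$, $e$ and $\mathcal F$. By $\MA$ and Lemmas~\ref{l.splitting} and~\ref{l.codes}, $\Hh(\omega_2)$ satisfies (A1)--(A3). Taking elementary submodels, we see that every element of $\Hh(\omega_2)$ belongs to an adequate model.

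\begin{lemma}\label{l.capture}
If $M$ is adequate and $s\in M$ is a code for $x$ in $\Ve$, then $x\in M$.
\end{lemma}
\begin{proof}
Let $s=\la d_{j,i}:j<3,\ i<\nu\ra$, and let $B_j$ and $J_n$ be as in the definition of a code. Each $d_{j,i}$ lives on an ordinal of cofinality $\omega_1$. By (A1), this ordinal has cofinality $\omega_1$ in $M$ as well. So $M$ contains an array of splittings of the $d_{j,i}$, with parts $S^{j,i}_0$ and $S^{j,i}_1$. These are splittings in $\Ve$ too.

Since $M$ contains a surjection from $\omega_1$ onto $\nu$, there is a countable $a\subseteq\nu$ in $M$ which meets every $J_n$. By Lemma~\ref{l.reading}, $S^{j,i}_1$ contains a club of $\Ve$ if $i\in B_j$, and $S^{j,i}_0$ does if $i\notin B_j$. Choose $\xi$ in the intersection of these clubs for $j<3$ and $i\in a$. Then
\[
B_j\cap a=\{i\in a:\xi\in S^{j,i}_1\}\in M\qquad(j<3).
\]
These three sets spell $x$, so $x\in M$.
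\end{proof}

\begin{lemma}\label{l.chain}
Let $M$ and $N$ be adequate. If $o(M)=o(N)$ then $M=N$, and if $o(M)<o(N)$ then $M\in N$.
\end{lemma}
\begin{proof}
Suppose $o(M)\le o(N)$. By (A3), each real of $M$ has a code in $\eL_{o(M)}[r]\subseteq N$, and this is a code in $\Ve$ by upward absoluteness. So the real is in $N$ by Lemma~\ref{l.capture}.

By (A1), $M$ is the union of the transitive collapses of those well-founded extensional relations on $\omega_1$ which its reals code via $\mathcal F$ and G\"odel pairing. Hence $M\subseteq N$. This proves the first assertion.

If $o(M)<o(N)$, then the reals of $M$ are exactly the reals for which, according to $N$, there is a code in $\eL_{o(M)}[r]$. One inclusion follows from (A3) and $M\subseteq N$, and the other from Lemma~\ref{l.capture} applied to $M$. By Replacement these reals form a set in $N$. By the above description of $M$, it follows that $M\in N$.
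\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.wo}]
The adequate models have size $\aleph_1$, have distinct heights below $\omega_2$, and cover $\Hh(\omega_2)$. So $2^{\aleph_1}=\aleph_2$, and $2^{\aleph_0}=\aleph_2$ by $\MA$.

For a real $x$, let $M_x$ be the adequate model of least height containing $x$. Let $s_x$ be the $<_{\eL[r]}$-least array which is a code for $x$ according to $M_x$. Put $x\prec y$ if $o(M_x)<o(M_y)$, or if $M_x=M_y$ and $s_x<_{\eL[r]}s_y$. This is a well-ordering whose proper initial segments have size at most $\aleph_1$, so it has type $\omega_2$.

By Lemma~\ref{l.chain}, an adequate model $N$ contains all adequate models of smaller height. If $x$ lies in one of these, $N$ therefore computes the $\prec$-predecessors of $x$ correctly. Thus $I=\{y:y\prec x\}$ if and only if some adequate $N$ satisfies ``$x$ belongs to an adequate model and $I=\{y:y\prec x\}$''. This is $\Sigma_1$ in $r$, $e$ and $\mathcal F$.

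Finally, if $\omega_1=\omega_1^{\eL[r]}$ then $r^\sharp$ does not exist, and $e$ and $\mathcal F$ are $\Sigma_1$-definable from $r$ and $\omega_1$ by Notation~\ref{n.e}.
\end{proof}

\section{Reshaping and localization}\label{s.reshaping}

Recall that $\kappa$ is \emph{remarkable} if for every regular $\lambda>\kappa$ there is a regular $\bar\lambda<\kappa$ such that some set-generic extension contains an elementary embedding $\Hh(\bar\lambda)\to\Hh(\lambda)$ sending its critical point to $\kappa$. The next lemma is in essence due to Schindler \cite{schindler} and to Neeman and Norwood \cite{neeman-norwood}.

\begin{lemma}\label{l.reflection}
Assume $\BFAs$ and that $\omega_1^{\eL[r]}<\omega_1$ for every real $r$. Let $y$ be a real and let $\theta>\omega_1$ be a cardinal of $\eL[y]$. Then there is a countable $X\preccurlyeq\eL_\theta[y]$ such that $y,\omega_1\in X$, $X\cap\omega_1\in\omega_1$, and $\otp(X\cap\theta)$ is a cardinal of $\eL[y]$.
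\end{lemma}
\begin{proof}
Suppose not. We shall find a real $r$ with $\omega_1^{\eL[r]}=\omega_1$.

For a countable infinite ordinal $\tau$ which is not a cardinal of $\eL[y]$, let $N(\tau)$ be the least level $\eL_\beta[y]$ with $\beta>\tau$ satisfying $\ZF^-$ and ``$\tau$ is not a cardinal''. By condensation, every element of $N(\tau)$ is definable there from $y$ and ordinals $\le\tau$.

Call $\la\theta_\xi,\pi_{\xi\eta}:\xi<\eta<\omega_1\ra$ a \emph{system} if each $\theta_\xi$ is such an ordinal, the maps $\pi_{\xi\eta}\colon\theta_\xi\to\theta_\eta$ are increasing and commute, and $\theta_\eta=\bigcup_{\xi<\eta}\ran\pi_{\xi\eta}$ for limit $\eta$. Given a system, put $\xi<_T\eta$ if $\xi<\eta$ and
\[
N(\theta_\xi)\vDash\psi(\vec\alpha,\theta_\xi,y)\iff N(\theta_\eta)\vDash\psi(\pi_{\xi\eta}(\vec\alpha),\theta_\eta,y)
\]
for all formulas $\psi$ and all $\vec\alpha$ below $\theta_\xi$. This is a tree order on $\omega_1$.

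Collapse $\theta$ to $\omega_1$ with countable conditions. In the extension, write $\eL_\theta[y]$ as the union of a continuous chain $\la X_\xi:\xi<\omega_1\ra$ of countable elementary submodels with $y,\omega_1\in X_\xi$ and $X_\xi\cap\omega_1\in\omega_1$. Each $X_\xi$ is in $\Ve$. So the ordinals $\theta_\xi=\otp(X_\xi\cap\theta)$, with the maps induced by inclusion, form a system. Its direct limit is $\theta$.

The tree of this system has no uncountable chain. Along such a chain, the $\pi_{\xi\eta}$ would extend to commuting elementary embeddings between the models $N(\theta_\xi)$. Their direct limit would be well-founded, hence a level of $\eL[y]$, and $\theta$ would not be a cardinal in it. So a ccc poset specializes the tree \cite{bmr}. By $\BFAs$, there are in $\Ve$ a system and a function $g\colon\omega_1\to\omega$ which is injective on the chains of its tree.

Choose $A\subseteq\omega_1$ and a club $C$ of limit ordinals such that $y\in\eL[A\cap\omega]$ and:
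\begin{itemize}
\item for $\delta\in C$, we have $\theta_\xi<\delta$ for all $\xi<\delta$, and $\eL[A\cap\delta]$ contains the restrictions of $g$ and of the system to $\delta$;
\item for $\alpha\in C\cup\{0\}$, the least element of $C$ above $\alpha$ is countable in $\eL[A\cap(\alpha+\omega)]$.
\end{itemize}

We claim that each $\delta<\omega_1$ is countable in $W=\eL[A\cap\delta]$. We may assume that $\delta$ is a limit ordinal. By the second property, we need only consider the case that $\delta$ is a limit point of $C$ and $\delta=\omega_1^W$. Then $W$ contains $\theta_\delta$ and $\la\pi_{\xi\delta}:\xi<\delta\ra$, as these are given by a direct limit. In $W$, the sets $\ran\pi_{\xi\delta}$ form a continuous chain of countable sets with union $\theta_\delta$. Hence $W$ contains a club $E\subseteq\delta$ such that for $\xi\in E$, the hull of $\ran\pi_{\xi\delta}\cup\{\theta_\delta,y\}$ in $N(\theta_\delta)$ meets $\theta_\delta$ exactly in $\ran\pi_{\xi\delta}$. By condensation and minimality, this hull collapses to $N(\theta_\xi)$, so $\xi<_T\delta$. Thus $E$ is a chain, and $g\res E\in W$ is injective. This contradicts $\delta=\omega_1^W$.

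By the claim, we can recursively let $x_\delta$ be the least real of $\eL[A\cap\delta]$ different from all $x_\alpha$ with $\alpha<\delta$. Use $\MA$ to find a real $r$ which codes $A$ via the almost disjoint sets $\{x_\delta\res n:n<\omega\}$. Then $\eL[r]$ recovers $A$ by recursion on $\delta$, and so $\omega_1^{\eL[r]}=\omega_1$.
\end{proof}

\begin{corollary}\label{c.remarkable}
Assume $\BFAs$ and that $\omega_1^{\eL[r]}<\omega_1$ for every real $r$. Then $\omega_1$ is remarkable in $\eL[y]$ for every real $y$.
\end{corollary}
\begin{proof}
Let $\lambda>\omega_1$ be regular in $\eL[y]$, and apply Lemma~\ref{l.reflection} to $\theta=(\lambda^+)^{\eL[y]}$. Then $\lambda\in X$. It collapses to a countable ordinal $\bar\lambda$, which is regular in $\eL[y]$ because $\otp(X\cap\theta)$ is a cardinal there. The inverse of the collapse restricts to an elementary embedding $\eL_{\bar\lambda}[y]\to\eL_\lambda[y]$ sending its critical point to $\omega_1$. By absoluteness of well-foundedness, such an embedding exists in the extension of $\eL[y]$ collapsing $\bar\lambda$ to $\omega$.
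\end{proof}

We also need the localization theorem of Caicedo and Friedman \cite{caicedo-friedman}. We give a proof in order to keep track of the parameter.

\begin{fact}\label{f.localization}
Assume $\MA$ and $\omega_1=\omega_1^{\eL[r]}$. Then every set of reals which is $\Sigma_1$-definable from $r$ and $\omega_1$ is $\Sigma^1_3(r)$.
\end{fact}
\begin{proof}
Take $\mathcal F$ as in Notation~\ref{n.e}, so that $\xi\mapsto f_\xi$ is $\Sigma_1(r)$ over $\Hh(\omega_1)$. For a real $c$ let $z^c_\xi=\{n:c\cap f_{\omega\cdot\xi+n}\text{ is infinite}\}$. If every $z^c_\xi$ codes a well-ordering, let $h_c(\xi)$ be its order type. The graph of $h_c$ is uniformly $\Sigma_1(c,r)$ over $\Hh(\omega_1)$. By $\MA$, every function from $\omega_1$ to $\omega_1$ is some $h_c$.

A $\Sigma_1$ statement $\phi(x,r,\omega_1)$ is true if and only if it holds in a transitive set of size $\aleph_1$. Equivalently, $(\omega_1,<,x,r)$ can be expanded by a well-founded relation $E$ and finitely many functions so as to satisfy a certain universal sentence. This sentence is the Skolem form of the assertion that $E$ is extensional, that three distinguished elements represent $x$, $r$ and $\omega_1$, and that $\phi$ holds of them. Correct representation is expressed using an isomorphism from $(\omega_1,<)$ onto the $E$-predecessors of the third element.

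By G\"odel pairing, the whole expansion is given by a single $h_c$. The requirements on $c$ are that each $z^c_\xi$ code a well-ordering, that the universal sentence hold, and that $E$ have no infinite descending sequence. They are $\Pi_1$ over $\Hh(\omega_1)$ in $c$, $x$ and $r$, and hence $\Pi^1_2$.
\end{proof}

\section{Proofs of Theorems \ref{t.main} and \ref{t.converse}}\label{s.proofs}

\subsection{The MAD family}

Part (a) of Theorem~\ref{t.main} is Corollary~\ref{c.remarkable}. Part (b) follows from Theorem~\ref{t.wo} and the next result, whose boldface form is proved in \cite{fsw}.

\begin{theorem}\label{t.mad}
Assume $\MA$ and $\omega_1=\omega_1^{\eL[r]}$. Suppose $\prec$ is a well-ordering of $\pow(\omega)$ such that $I=\{y:y\prec x\}$ is $\Sigma_1$ in $r$ and $\omega_1$. Then there is a $\Pi^1_2(r)$ MAD family.
\end{theorem}
\begin{proof}
Fix a recursive partition of $\omega$ into infinite sets $p_n$ $(n<\omega)$. Define $\mathcal A$ by recursion along $\prec$. It contains all the $p_n$. Any other infinite set $a$ is put into $\mathcal A$ if and only if it is almost disjoint from all $p_n$ and from all $b\prec a$ in $\mathcal A$. Then $\mathcal A$ is a MAD family. Membership of $a$ is witnessed by the initial segments of $\prec$ up to $a$ together with the course of the recursion. So $\mathcal A$ is $\Sigma_1$ in $r$ and $\omega_1$, and hence $\Sigma^1_3(r)$ by Fact~\ref{f.localization}.

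\begin{claim}\label{c.function}
Every $\Sigma^1_3(r)$ set $D$ is the domain of a function with $\Pi^1_2(r)$ graph.
\end{claim}
\begin{proof}
Let $P(k,x,y)$, with $k\in\omega$, be a universal $\Pi^1_2(r)$ relation having the $s$-$m$-$n$ property. Let $G(k,x,y)$ say that $y$ is $\prec$-least with $P(k,x,y)$. By Shoenfield's theorem, $P$ is absolute to transitive models of $\ZFC^-$ containing $r$ and $\omega_1$. So $G$ is $\Sigma_1$ in $r$ and $\omega_1$. By Fact~\ref{f.localization} there is a recursive function $h$ with
\[
G(k,x,y)\iff(\exists z)\,P(h(k),x\oplus y,z).
\]
Choose $k_0$ such that $D=\{x:(\exists y)\,P(k_0,x,y)\}$, and let $k_{n+1}=h(k_n)$. Consider the $\Pi^1_2(r)$ relation between $x$ and $\la y_n:n<\omega\ra$ given by
\[
(\forall n)\;P(k_n,x_n,y_n),\qquad\text{where $x_0=x$ and $x_{n+1}=x_n\oplus y_n$.}
\]
If it holds, then $x\in D$. Moreover, the clause for $n+1$ implies $G(k_n,x_n,y_n)$, so $x$ determines all the $y_n$. Conversely, let $x\in D$. Choose each $y_n$ to be $\prec$-least with $P(k_n,x_n,y_n)$. Then $G(k_n,x_n,y_n)$ holds, so the next choice is possible.
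\end{proof}

Let $a\mapsto y_a\subseteq\omega$ be a function with domain $\mathcal A$ and $\Pi^1_2(r)$ graph. Write $a(n)$ for the $n$-th element of $a$. Following \cite{tornquist13}, put
\begin{align*}
a^0&=(\{0\}\times a)\cup(\{2\}\times\{a(n):n\in y_a\}),\\
a^1&=(\{1\}\times a)\cup(\{2\}\times\{a(n):n\notin y_a\}).
\end{align*}
The sets $a^0$ and $a^1$ are infinite and partition $3\times a$. Therefore $\{a^0,a^1:a\in\mathcal A\}$ is a MAD family on $3\times\omega$. The pair $(a,y_a)$ can be read off arithmetically from either set, so this family is $\Pi^1_2(r)$. Transfer it to $\omega$ by a recursive bijection.
\end{proof}

\begin{remark}
Claim~\ref{c.function} is functional projection for $\Pi^1_2(r)$, so the other reductions in \cite{fklm} apply as well. For instance, recursion along $\prec$ gives a $\mathbf{\Sigma}^1_3$ maximal independent family. Hence $\BFAs$ yields a $\mathbf{\Pi}^1_2$ maximal independent family unless $\omega_1$ is remarkable in $\eL$.
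\end{remark}

\subsection{The converse}

\begin{proof}[Proof of Theorem~\ref{t.converse}]
By Theorem~\ref{t.main}, (i) implies (ii), and (ii) trivially implies (iii). Suppose (i) fails, so that $\omega_1$ is inaccessible in $\eL[z]$ for every real $z$. We show that every $\mathbf{\Sigma}^1_3$ set is a union of $\aleph_1$ analytic sets, and hence $\aleph_1$-Suslin. By $\MA$ and \cite{tornquist18}, no such set is a MAD family, so (iii) fails.

Taking sections and projections, it suffices to treat a lightface $\Pi^1_2$ set $B$. Consider all quadruples $(z,\mathbb R,\tau,p)$ such that $z\in Z$, $\mathbb R\in\eL_{\omega_1}[z]$ is a poset, $\tau\in\eL_{\omega_1}[z]$ is an $\mathbb R$-name for a real, and $p$ forces over $\eL[z]$ that $\tau$ satisfies the definition of $B$. There are at most $\aleph_1$ of them. For each, form the set
\[
\{\tau[G]:G\subseteq\mathbb R\text{ is generic over }\eL[z]\text{ and }p\in G\}.
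\]
It is analytic, as $\eL[z]$ has only countably many subsets of $\mathbb R$. It is included in $B$ by Shoenfield's theorem. We show that these sets cover $B$.

Let $w\in B$, and choose $z\in Z$ such that $w$ is set-generic over $\eL[z]$. Put $y=z\oplus w$. By the intermediate model theorem, $\eL[y]$ is itself a set-generic extension of $\eL[z]$. So for some successor cardinal $\theta>\omega_1$ of $\eL[y]$, the model $\eL_\theta[y]$ satisfies:
\begin{quote}
there are a poset $\mathbb R$ and a name $\tau$ in $\eL[z]$, and a filter $G\subseteq\mathbb R$ generic over $\eL[z]$, such that $w=\tau[G]$.
\end{quote}
By Lemma~\ref{l.reflection}, the same is true in some $\eL_{\bar\theta}[y]$, where $\bar\theta<\omega_1$ is a cardinal of $\eL[y]$. Take witnesses $\mathbb R$, $\tau$ and $G$ there. Since $\bar\theta$ is a cardinal of $\eL[z]$, all subsets of $\mathbb R$ in $\eL[z]$ lie in $\eL_{\bar\theta}[z]$. Thus $G$ really is generic over $\eL[z]$. By Shoenfield's theorem, some $p\in G$ forces that $\tau$ satisfies the definition of $B$. So $w$ belongs to the set attached to $(z,\mathbb R,\tau,p)$.
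\end{proof}

\section{Questions}\label{s.questions}

We do not know whether the set $Z$ in Theorem~\ref{t.converse} can be dispensed with, even under $\BPFA$. By that theorem, a counterexample could not be a set-generic extension of any $\eL[z]$ with $z$ a real.

\begin{question}
Assume $\BFAs$, or even $\BPFA$. If there is a $\mathbf{\Pi}^1_2$ MAD family, must there be a real $r$ with $\omega_1=\omega_1^{\eL[r]}$?
\end{question}

Our coding needs square sequences from a canonical inner model. It shows that every real has a sharp in any model of $\BFAs+2^{\aleph_0}>\aleph_2$, but it does not exclude such a model.

\begin{question}
Does the conclusion of Theorem~\ref{t.wo} follow from $\BFAs$ alone?
\end{question}

\begin{question}
Does Theorem~\ref{t.main} remain true if the ccc factor in $\BFAs$ is required to be Knaster?
\end{question}

\begin{thebibliography}{99}

\bibitem{ars} U.~Abraham, M.~Rubin, and S.~Shelah, \emph{On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types}, Ann. Pure Appl. Logic \textbf{29} (1985), 123--206.

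\bibitem{afms} D.~Asper\'o, S.-D.~Friedman, M.~A.~Mota, and M.~Sabok, \emph{Baumgartner's conjecture and bounded forcing axioms}, Ann. Pure Appl. Logic \textbf{164} (2013), 1178--1186.

\bibitem{bagaria} J.~Bagaria, \emph{Bounded forcing axioms as principles of generic absoluteness}, Arch. Math. Logic \textbf{39} (2000), 393--401.

\bibitem{bmr} J.~Baumgartner, J.~Malitz, and W.~Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{67} (1970), 1748--1753.

\bibitem{caicedo-friedman} A.~E.~Caicedo and S.-D.~Friedman, \emph{BPFA and projective well-orderings of the reals}, J. Symbolic Logic \textbf{76} (2011), 1126--1136.

\bibitem{caicedo-velickovic} A.~E.~Caicedo and B.~Veli\v{c}kovi\'c, \emph{The bounded proper forcing axiom and well orderings of the reals}, Math. Res. Lett. \textbf{13} (2006), 393--408.

\bibitem{fklm} V.~Fischer, Y.~Khomskii, Y.~Li, and J.~Millhouse, \emph{Functional projection and complexity reduction}, arXiv:2610.17455.

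\bibitem{fsw} V.~Fischer, D.~Schrittesser, and T.~Weinert, \emph{Definable MAD families and forcing axioms}, Ann. Pure Appl. Logic \textbf{172} (2021), 102909; arXiv:1912.12815.

\bibitem{horowitz-shelah} H.~Horowitz and S.~Shelah, \emph{Can you take Toernquist's inaccessible away?}, arXiv:1605.02419.

\bibitem{jech} T.~Jech, \emph{Set theory}, third millennium ed., Springer, 2003.

\bibitem{kunen} K.~Kunen, \emph{Set theory: An introduction to independence proofs}, North-Holland, 1980.

\bibitem{mathias} A.~R.~D.~Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12} (1977), 59--111.

\bibitem{miller} A.~W.~Miller, \emph{Infinite combinatorics and definability}, Ann. Pure Appl. Logic \textbf{41} (1989), 179--203.

\bibitem{moore} J.~T.~Moore, \emph{Set mapping reflection}, J. Math. Log. \textbf{5} (2005), 87--97.

\bibitem{neeman-norwood} I.~Neeman and Z.~Norwood, \emph{Coding along trees and generic absoluteness}, preprint, \url{https://www.math.ucla.edu/~ineeman/ctga.pdf}.

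\bibitem{schindler} R.~Schindler, \emph{Proper forcing and remarkable cardinals II}, J. Symbolic Logic \textbf{66} (2001), 1481--1492.

\bibitem{walks} S.~Todor\v{c}evi\'c, \emph{Walks on ordinals and their characteristics}, Progress in Mathematics, vol.~263, Birkh\"auser, 2007.

\bibitem{tornquist13} A.~T\"ornquist, \emph{$\Sigma^1_2$ and $\Pi^1_1$ mad families}, J. Symbolic Logic \textbf{78} (2013), 1181--1182.

\bibitem{tornquist18} A.~T\"ornquist, \emph{Definability and almost disjoint families}, Adv. Math. \textbf{330} (2018), 61--73.

\bibitem{velickovic} B.~Veli\v{c}kovi\'c, \emph{Forcing axioms and stationary sets}, Adv. Math. \textbf{94} (1992), 256--284.

\bibitem{weinert} T.~Weinert, \emph{The bounded Axiom A forcing axiom}, Math. Log. Q. \textbf{56} (2010), 659--665.

\end{thebibliography}

\end{document}
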